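\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\detr}{{\det}_3}

\title{The stochastic approach to Wess--Zumino models in the continuum:\\
when the noise is free of anomalies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Nicolai map of the two-dimensional $\mathcal N=2$ Wess--Zumino model on a torus turns the continuum functional integral into exactly white noise, at any coupling. The associated stochastic equation has almost surely finitely many solutions, and their signed number is the Witten index. In every interacting one-field model, anomalies appear if the fermion determinant is omitted or replaced by its absolute value. Above two dimensions, the crossterms of a first-order map with constant Dirac matrices are total derivatives only for free fields.
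\end{abstract}

\section{Introduction}

A change of variables that is harmless in an ordinary integral may fail in a functional integral. The failure is detected as an anomaly, that is, an unexpected term in an identity between correlation functions. In the stochastic approach to supersymmetry the change of variables is the Nicolai map~\cite{Nicolai,PS}, from the scalars to the noise fields. The identities say that the noise fields are Gaussian, with an ultra-local 2-point function.

Nicolis~\cite{source} has proposed these identities as a test for anomalies in Wess--Zumino models. In two dimensions he cites lattice evidence~\cite{Nicolis17} that they hold for one cubic map, sampled with the action of the scalars alone, and asks what happens for a second one. In three and four dimensions he proposes maps with doubled fields, for which the test depends on whether certain crossterms are total derivatives.

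The two-dimensional model has been approached from several sides. Cecotti and Girardello~\cite{CG} interpreted its Witten index, formally, as the winding number of the map. Jaffe, Lesniewski and Weitsman~\cite{JLW,JL} constructed the one-field model on a cylinder and computed the index of its supercharge. With a momentum cutoff the map is exact~\cite{KS}, and simulations find solutions of both signs, whose signed number agrees closely with the index~\cite{MS}. The removal of that cutoff was justified there only in perturbation theory.

On the probabilistic side, Weitsman~\cite{Weitsman} pulled back a \emph{smoothed} noise along the map. He conjectured that the resulting measure is finite and that its signed mass is the index. The degree theorems on Wiener space~\cite{UZ} have been applied to the second-order Parisi--Sourlas equation~\cite{ADG}. They require a square-integrable nonlinear term with a Hilbert--Schmidt derivative, and both conditions fail here. A different Cauchy--Riemann equation with white noise has been solved for weak noise~\cite{BNS}. To our knowledge, neither the solvability of the Wess--Zumino equation with white noise nor the noise identities have been established in the continuum.

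This paper proves both, for any coupling and any number of fields, and shows which prescriptions are anomalous. The existence of the functional integral and its value for one field are the counterparts on the torus of~\cite{JLW,JL}, and we derive them in the form we need. The new result is the exact relation between this integral and the stochastic equation. Among our tools are the splitting of Da Prato and Debussche~\cite{DPD}, Nelson's stability argument~\cite{SimonP}, regularized determinants as in Seiler's work on the Yukawa model~\cite{Seiler}, and a blow-up argument in the manner of Gidas and Spruck~\cite{GS}.

Section~\ref{s:PS} sets up the map. Section~\ref{s:an} poses the questions about anomalies and states the answers, which are proved in section~\ref{s:2d}. Section~\ref{s:beyond} treats higher dimensions, and section~\ref{s:concl} lists what remains open.

\section{Parisi--Sourlas supersymmetry}\label{s:PS}

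The worldvolume is $\mathbb R^2/\mathbb Z^2$. A different side length or noise strength can be absorbed in the superpotential by rescaling. The scalars take values in $\mathbb C^r$. The superpotential $W$ is a holomorphic polynomial of degree $n+1\ge3$, with gradient $f=W'$ and Hessian $a=W''$. We assume that $f_n$, the part of $f$ of degree $n$, vanishes only at the origin. This is automatic for $r=1$ and generic for $r>1$. The noise field is
\begin{equation}\label{map}
F(\phi)=\partial\phi+\overline{f(\phi)},\qquad \partial=\partial_x-i\partial_y .
\end{equation}
The crossterm in $|F|^2$ is $2\,\mathrm{Re}\,\partial(W(\phi))$, so
\begin{equation}\label{energy}
\|F(\phi)\|_{L^2}^2=\|\partial\phi\|_{L^2}^2+\|f(\phi)\|_{L^2}^2 .
\end{equation}
The derivative of $F$ is the real-linear Dirac operator $w\mapsto\partial w+\overline{aw}$.

The two cubic maps of~\cite{source} are labelled by a sign $s$:
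\[
F_1=\partial_x\phi_2+\partial_y\phi_1+g(\phi_1^2-\phi_2^2),\qquad
F_2=\partial_x\phi_1-\partial_y\phi_2+2sg\phi_1\phi_2 .
\]
Put $\phi=(\phi_1+i\phi_2)/\sqrt2$ and $F=(F_1-iF_2)/\sqrt2$, exchange $x$ and $y$, and rescale $g$. Then $s=1$ gives $F=\partial\phi+g\bar\phi^2$, which is~\eqref{map} with the holomorphic superpotential $g\phi^3/3$. There is thus no conflict between holomorphy and rotation invariance. The choice $s=-1$ gives $F=\partial\phi+g\phi^2$.

\paragraph{The cutoff integral.}
Let $\Pi$ be the projection on constants and $L=\partial+\Pi$. For $k\in2\pi\mathbb Z^2$ the symbol of $L$ is $\ell(k)=ik_x+k_y$, except that $\ell(0)=1$. Put $c(k)=|\ell(k)|^{-2}$. Let $P_N$ project on the space $E_N$ of fields with momenta in $B_N=\{|k_x|,|k_y|\le2\pi N\}$, and put $P_\infty=1$.

White noise $\xi$ has independent standard complex Gaussian Fourier coefficients. We write $\gamma$ for its law and $\E$ for its expectation. The free field is $X=L^{-1}\xi$, and $X_N=P_NX$. We have $F(\phi)=L\phi+u(\phi)$ and $dF=L(1+T)$, where
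\[
u(\phi)=\overline{f(\phi)}-\Pi\phi,\qquad T(\phi)=K(\phi)-\Pi,\qquad K(\phi)w=L^{-1}\overline{a(\phi)w}.
\]

On $E_N$ the map $F_N=P_NF$ still has no crossterm, and integrating out periodic fermions gives its Jacobian~\cite{KS}. With respect to the law of $X_N$, the cutoff weight $(-1)^r\det(dF_N)\,e^{-\|F_N\|_{L^2}^2}\prod d^2\hat\phi/\pi$ has density
\begin{equation}\label{rhoN}
\rho_N=(-1)^r\det(1+T_N)\,\exp\big(|\Pi\phi|^2-\|P_Nf(\phi)\|_{L^2}^2\big),\qquad T_N=P_NT(\phi)P_N .
\end{equation}
Determinants and traces are those of real-linear operators. The factor $(-1)^r$ makes constant fields count positively. No counterterm is added.

\paragraph{Standard facts.}
Let $\Delta_j$ be the Littlewood--Paley blocks. Let $\cC^\tau$ be the closure of the trigonometric polynomials in the norm $\sup_j2^{j\tau}\|\Delta_j\cdot\|_{L^\infty}$. Let $S_p$ be the Schatten classes. We use the following results.
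\begin{enumerate}
\item[(A)] For $\tau>\kappa>0$ and $1\le p\le\infty$, multiplication is continuous from $\cC^{-\kappa}\times B^\tau_{p,\infty}$ to the Besov space $B^{-\kappa}_{p,\infty}$. The operator $L^{-1}$ gains one derivative~\cite{BCD}.
\item[(B)] A polynomial $Z$ of degree $d$ in Gaussian variables satisfies $\|Z\|_{L^t}\le t^{d/2}\|Z\|_{L^2}$ for $t\ge2$~\cite{SimonP}.
\item[(C)] Let $T\in S_p$, $2\le p\le3$, have eigenvalues $z_i$. Then $\detr(1+T)=\prod(1+z_i)e^{-z_i+z_i^2/2}$ is continuous in $T$, and its modulus is at most $\exp(C\|T\|_{S_p}^p)$. Also, $\|g(x)h(-i\nabla)\|_{S_t}\le\|g\|_{L^t}\|h\|_{\ell^t}$ for $t\ge2$~\cite{SimonT}.
\item[(D)] The Leray--Schauder degree is invariant under compact homotopies with no zeros on the boundary. A zero with invertible derivative $1+T$ contributes the index $(-1)^j$, where $j$ counts the real eigenvalues of $T$ below $-1$, with algebraic multiplicity~\cite{Deimling}.
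\end{enumerate}

\paragraph{Continuum fields.}
Fix $\kappa=1/(200n^2)$ and $\beta=2\kappa$. A continuum field is a distribution, so its powers have to be supplied with it. Identify a trigonometric polynomial $\phi$ with the list of its holomorphic monomials $(\phi^\alpha)_{1\le|\alpha|\le n}$. Let $\cX$ be the closure of these lists in the product of the spaces $\cC^{-\kappa}$. Then $f(\phi)$, $a(\phi)$ and $F(\phi)$ are continuous functions of $\phi\in\cX$.

By (A), the binomial formula defines a jointly continuous translation $\phi+v\in\cX$ for $v\in\cC^\beta$. Lemma~\ref{l:free} shows that $X_N$ converges in $\cX$. We again call the limit $X$, and denote its law by $\mu$.

A \emph{solution} of $F(\phi)=\xi$ is a field $\phi=X+v$, with $v\in\cC^\beta$, that satisfies this equation. Equivalently,
\[
\Theta(\phi)=X,\qquad\text{where}\quad \Theta(\phi)=\phi+L^{-1}u(\phi).
\]
Let $\cS=\cS(\xi)$ be the set of solutions. The operator $T(\phi)$ maps $\cC^\beta$ to $\cC^{1-\kappa}$, so it is compact on $\cC^\beta$. We call $\phi$ \emph{regular} if $1+T(\phi)$ is invertible there. Its sign $\epsilon(\phi)$ is then $(-1)^r$ times the index in (D).

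\section{Anomalies}\label{s:an}

We can now make the questions of~\cite{source} precise.
\begin{enumerate}
\item Does $F(\phi)$ obey Wick's theorem once the cutoff is removed? Does it matter whether one uses the determinant or its absolute value?
\item Does the action of the scalars alone give the same identities?
\item What happens for $s=-1$?
\end{enumerate}
Our main result says that the signed determinant gives no anomaly.

\begin{theorem}\label{t:main}
Let $W$ be as in section~\ref{s:PS}.
\begin{enumerate}
\item[(i)] $\rho_N(X_N)$ converges in probability to a function $\rho(X)$, and $\rho\in L^t(\mu)$ for all $t<\infty$.
\item[(ii)] Almost surely $\cS$ is finite, all its elements are regular, and $\sum_{\phi\in\cS}\epsilon(\phi)=n^r$.
\item[(iii)] For every measurable $G\ge0$ on $\cX$,
\begin{equation}\label{area}
\int G\,|\rho|\,d\mu=\E\sum_{\phi\in\cS}G(\phi).
\end{equation}
Moreover, $\mu$-almost everywhere, $\rho$ has sign $\epsilon$ at regular fields and vanishes at the others. In particular $\E|\cS|<\infty$.
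\item[(iv)] If $H$ is bounded and measurable, or is a polynomial in smeared noise fields and their conjugates, then
\begin{equation}\label{wick}
\int H(F(\phi))\,\rho(\phi)\,d\mu(\phi)=n^r\,\E H(\xi).
\end{equation}
\end{enumerate}
\end{theorem}

Thus the partition function is $n^r$, and all the normalized correlation functions of $F$ are those of white noise. Parts (ii) and (iii) give the white-noise version of the two statements that Weitsman conjectured for smoothed noise. Each of the other prescriptions is anomalous.

\begin{theorem}\label{t:anom}
Let $r=1$.
\begin{enumerate}
\item[(a)] The measure $|\rho|\mu$ has mass greater than $n$. After normalization it gives $F$ the law $|\cS|\gamma/\E|\cS|$, and $|\cS|$ is not almost surely constant.
\item[(b)] Omit the determinant and use the renormalized scalar measure
\[
d\nu=Z^{-1}\exp\Big(|\Pi\phi|^2-\int{:}P(\phi){:}\Big)d\mu ,
\]
where $P-|f|^2$ is any real polynomial in $\phi,\bar\phi$ of degree below $2n$. Then there is $C>0$ such that, for all large $|k|$,
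\[
\frac{\log^{n-1}|k|}{C|k|^2}\le\frac12\int\big(|\hat F(k)|^2+|\hat F(-k)|^2\big)d\nu-1\le\frac{C\log^{n-1}|k|}{|k|^2}.
\]
\item[(c)] Let $F=\partial\phi+g\phi^2$ with $g\ne0$. Define solutions as above, with $n=2$ and $u=g\phi^2-\Pi\phi$. Almost surely all solutions are regular, they have index $+1$, and $|\cS|\le2$. Both values $1$ and $2$ have positive probability. Hence $F$ is not white under the normalization of the measure $G\mapsto\E\sum_{\cS}G$, which is the one defined by the change of variables.
\end{enumerate}
\end{theorem}

A Gaussian law is determined by its moments, so some Wick identity fails in (a) and in (c). In (b) the 2-point function already fails to be ultra-local. The agreement found on a finite lattice in~\cite{Nicolis17} therefore cannot be exact in these continuum theories.

\section{Two-dimensional worldvolume}\label{s:2d}

We first construct $\rho$, then count the solutions, and then match the two. Constants $C$ and $c_0>0$ never depend on a cutoff. Cutoffs are at least 2.

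\subsection{The free field}

Put $\langle q\rangle=2+|q|$. Let $c^{*m}$ be the $m$-fold convolution of $c$. Let $c^{*m}_{>M}$ be the part of this sum in which some momentum lies outside $B_M$. For $m\ge1$ and $0<\theta<1$,
\begin{equation}\label{conv}
c^{*m}(q)\asymp\langle q\rangle^{-2}\log^{m-1}\langle q\rangle,\qquad
c^{*m}_{>M}(q)\le CM^{-\theta}\langle q\rangle^{-2+2\theta}.
\end{equation}
Both estimates follow by induction on $m$, on splitting the sum into $|k|<|q|/2$, $|q-k|<|q|/2$ and the rest. For the second, use $c(k)\le CM^{-\theta}\langle k\rangle^{-2+\theta}$ outside $B_M$.

\begin{lemma}\label{l:free}
For $0<\tau<1$, $1\le|\alpha|\le n$, $N\ge M$ and $t\ge2$,
\[
\big(\E\|X_N^\alpha-X_M^\alpha\|_{\cC^{-\tau}}^t\big)^{1/t}\le C_\tau\,t^{n/2}M^{-\tau/4}.
\]
The fields $X_N$ converge almost surely in $\cX$, and $\mu$ charges every nonempty open set.
\end{lemma}

\begin{proof}
Since $\E[X(x)X(y)]=0$, holomorphic monomials are already Wick ordered. The Fourier coefficients of $X_N^\alpha-X_M^\alpha$ are orthogonal, with second moments at most $Cc^{*|\alpha|}_{>M}(q)$. Taking $\theta=\tau/2$ in~\eqref{conv} gives
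\[
\E|\Delta_j(X_N^\alpha-X_M^\alpha)(x)|^2\le CM^{-\tau/2}2^{j\tau}.
\]
For $t\ge8/\tau$, apply (B) and Bernstein's inequality $\|\Delta_jg\|_{L^\infty}\le C2^{2j/t}\|\Delta_jg\|_{L^t}$, and sum over $j$. This proves the bound, and smaller $t$ follow. Borel--Cantelli gives the convergence.

The field $X'=X-X_M\in\cX$ is independent of $X_M$. By the same estimate it tends to $0$ in probability as $M\to\infty$. A nonempty open set $O$ contains a trigonometric polynomial $g$. For large $M$ we have $g\in E_M$, and $X'+g\in O$ with positive probability. For each such $X'$, the condition $X'+X_M\in O$ holds on a nonempty open subset of $E_M$, where $X_M$ has a positive density.
\end{proof}

\subsection{The cancellation between bosons and fermions}

The operator $K_N=P_NKP_N$ is antilinear, so $\tr T_N=-2r$ and $\tr T_N^2=\tr K_N^2+2r$. In momentum space,
\begin{equation}\label{Kmom}
\widehat{Kw}(l)=\ell(l)^{-1}\sum_k\overline{\hat a(-l-k)\,\hat w(k)} .
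\end{equation}
The matrix $a$ is symmetric, and the real trace of $K_N^2$ is twice the real part of its complex trace. Hence~\eqref{rhoN} becomes
\begin{gather}
\rho_N=(-1)^re^{-3r}\,\detr(1+T_N)\,e^{|\Pi\phi|^2-V_N},\label{rho3}\\
V_N=\sum_{k\in B_N}|\hat f(-k)|^2+\sum_{k,l\in B_N}\frac{|\hat a(-k-l)|^2}{\ell(k)\overline{\ell(l)}} .\label{VN}
\end{gather}
Norms of tensors are sums over all their indices. At $\phi=X_N$ both sums in~\eqref{VN} diverge with $N$. We now show that their divergences cancel.

Let $w_m(q)$ be the Fourier coefficient of $W^{(m)}(X_N)$, and let $Q_m^N(q)={:}|w_m(q)|^2{:}$. Only contractions between $X$ and $\bar X$ occur, so Wick's theorem reads
\begin{equation}\label{wickexp}
|w_m(q)|^2=\sum_{j\ge0}\frac1{j!}\sum_{k_1,\dots,k_j\in B_N}c(k_1)\cdots c(k_j)\,Q^N_{m+j}(q-k_1-\dots-k_j).
\end{equation}
The inverse formula exchanges $|w|^2$ and $Q^N$ and has an extra factor $(-1)^j$.

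Insert~\eqref{wickexp} in~\eqref{VN}. The coefficient of $Q_m^N(q)$ is the sum, over $k_1,\dots,k_m\in B_N$ with total $-q$, of
\[
c(k_1)\cdots c(k_m)\left[\frac{|\ell(k_1)|^2}{(m-1)!}+\frac{\overline{\ell(k_1)}\,\ell(k_2)}{(m-2)!}\right].
\]
The second term is absent for $m=1$. Symmetrizing in the $k_i$ turns the bracket into a perfect square:
\begin{equation}\label{sigma}
V_N=\sum_{m=1}^{n+1}\sum_q\sigma_{m,N}(q)\,Q^N_m(q),\qquad
\sigma_{m,N}(q)=\frac1{m!}\sum_{\substack{k_i\in B_N\\ \sum k_i=-q}}\Big|\sum_{i=1}^m\ell(k_i)\Big|^2\prod_{i=1}^mc(k_i).
\end{equation}
The symbol $\ell$ is linear except at $0$, so $|\sum\ell(k_i)|\le|q|+m$. Thus $\sigma_{m,N}$ increases to a finite limit $\sigma_m$. We have $\sigma_1=1$, and~\eqref{conv} with $\theta=1/4$ gives
\begin{equation}\label{sigmabound}
0\le\sigma_m(q)\le C\log^{m-1}\langle q\rangle,\qquad 0\le\sigma_m(q)-\sigma_{m,N}(q)\le CN^{-1/4}\langle q\rangle^{1/2}.
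\end{equation}

\begin{lemma}\label{l:V}
Put $U_M=\sum_{m,q}\sigma_m(q)Q_m^M(q)$. There is $V=V_\infty\in L^2(\mu)$ such that $V_N\to V$ in $L^2(\mu)$, and
\begin{gather}
\|V_N-U_M\|_{L^2(\mu)}\le CM^{-1/8}\qquad(M\le N\le\infty),\label{rate}\\
U_M\ge\|f(X_M)\|_{L^2}^2-C(\log M)^n\int(1+|X_M|^{2n-2}).\label{lower}
\end{gather}
\end{lemma}

\begin{proof}
Each of these quantities is a fixed finite combination of sums
\[
\sum_q\sigma(q)\,{:}\widehat{X_N^\alpha}(q)\overline{\widehat{X_N^{\alpha'}}(q)}{:}\,.
\]
The second moment of such a sum is at most $C\sum_q\sigma(q)^2c^{*|\alpha|}(q)c^{*|\alpha'|}(q)$, where $c^{*0}=\delta_0$.

In $U_N-U_M$ some momentum lies outside $B_M$. Its second moment is therefore at most $CM^{-1/4}\sum_q\langle q\rangle^{-7/2}\log^C\langle q\rangle$. This defines $V=\lim U_M$. By~\eqref{sigmabound}, the second moment of $V_N-U_N$ is at most $CN^{-1/2}\sum_q\langle q\rangle^{-3}\log^C\langle q\rangle$. These two bounds prove~\eqref{rate}.

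For~\eqref{lower}, use the inverse of~\eqref{wickexp}. The term $m=1$, $j=0$ is $\|f(X_M)\|_{L^2}^2$. Only momenta $|q|\le CM$ contribute, and $\sum_{B_M}c\le C\log M$. Every other term is therefore bounded by $C(\log M)^{m+j-1}\|W^{(m+j)}(X_M)\|_{L^2}^2$, with $2\le m+j\le n+1$.
\end{proof}

\subsection{The determinant and large fields}

Put $p=2+1/n$ and $\tau=1/(8n)$. Then $p(n-1)<2n$ and $\kappa<\tau<\frac12-\frac1p$. We take Schatten norms on the Sobolev space $H^{1/2}$, with norm $\||L|^{1/2}\cdot\|_{L^2}$. There $K$ has the singular values that $|L|^{-1/2}a|L|^{-1/2}$ has on $L^2$. We claim that
\begin{equation}\label{schatten}
\|K\|_{S_p}\le C\|a\|_{L^p},\qquad \|K\|_{S_p}\le C\|a\|_{\cC^{-\tau}} .
\end{equation}
The first bound follows from (C) with $t=2p$ and H\"older's inequality, since $\sum|\ell|^{-p}<\infty$.

For the second, note that in $|L|^{-1/2}(\Delta_ja)|L|^{-1/2}$ the incoming or the outgoing momentum exceeds $c_02^j$. On such momenta, $|L|^{-1/2}$ has $S_{2p}$ norm at most $C2^{-j(1/2-1/p)}$. Multiply by $\|\Delta_ja\|_{L^\infty}\le2^{j\tau}\|a\|_{\cC^{-\tau}}$ and sum over $j$.

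Thus $T:\cX\to S_p$ is continuous. Since $P_N\to1$ strongly, $P_NT(X_N)P_N\to T(X)$ in $S_p$ almost surely. By (C) and Lemma~\ref{l:V}, $\rho_N$ converges in probability to
\begin{equation}\label{rho}
\rho=\rho_\infty=(-1)^re^{-3r}\,\detr(1+T)\,e^{|\Pi\phi|^2-V}.
\end{equation}

By (A) and the Besov embeddings,
\[
\cC^\beta\xrightarrow{T}\cC^{1-\kappa}\subset H^{1/2},\qquad
H^{1/2}\xrightarrow{T}B^{1-\kappa}_{2,\infty}\subset B^{1/2-\kappa}_{4,\infty}\xrightarrow{T}B^{1-\kappa}_{4,\infty}\subset\cC^\beta .
\]
So $T$ has the same nonzero eigenvalues, with the same multiplicities, on $\cC^\beta$ and on $H^{1/2}$. Non-real eigenvalues come in conjugate pairs. By (C) and (D), $\rho$ has sign $\epsilon$ at regular fields and vanishes at the others.

\begin{lemma}\label{l:tail}
Put $\eta=1/(64n^2)$.
\begin{enumerate}
\item[(a)] For $N\le\infty$ and $0\le y\le N^\eta$, the probability that $\log|\rho_N|>y$ is at most $Ce^{-c_0y^2}$.
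\item[(b)] Let $O\subset\cX$ be bounded. For large $N$ we have $\log|\rho_N|\le N^\eta$ on $O\cap E_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M\le N$. By (C) and~\eqref{schatten}, $\log|\rho_N|\le A_M+R_{N,M}$, where
\begin{align*}
A_M&=C+C\|a(X_M)\|_{L^p}^p+\|X_M\|_{L^2}^2-U_M,\\
R_{N,M}&=|V_N-U_M|+C\|a(X_N)-a(X_M)\|_{\cC^{-\tau}}^p .
\end{align*}
We have $|f(z)|^2\ge c_0|z|^{2n}-C$ and $p(n-1)<2n$. So~\eqref{lower} gives the deterministic bound $A_M\le C(\log M)^{n^2}$.

Lemmas~\ref{l:free} and~\ref{l:V}, with (B), give $\|R_{N,M}\|_{L^t(\mu)}\le Ct^{2n}M^{-\delta}$ for $\delta=1/(16n)$. Optimizing Markov's inequality in $t$,
\[
\mu(R_{N,M}>y/2)\le C\exp\big(-c_0(yM^\delta)^{1/2n}\big).
\]
For large $y\le N^\eta$ choose $M=\lceil y^{1/\eta}\rceil\le N$. Then $A_M\le y/2$ and $M^{\delta/2n}\ge y^2$. This proves (a).

On $O$ the determinant in~\eqref{rho3} and $\Pi\phi$ are bounded. By Cauchy--Schwarz in~\eqref{VN},
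\[
-V_N\le C\log N\,\|P_{2N}a\|_{L^2}^2\le C_ON^{2\kappa}\log N .
\]
Since $2\kappa<\eta$, this proves (b).
\end{proof}

The case $N=\infty$ of (a) completes the proof of Theorem~\ref{t:main}(i).

\subsection{Solving for the scalars}

For $Y\in\cX$, the equation $\Theta(Y+v)=Y$ means $v+L^{-1}u(Y+v)=0$. Equivalently,
\begin{equation}\label{veq}
\partial v+\overline{f(Y+v)}=\Pi Y .
\end{equation}

\begin{lemma}\label{l:apriori}
If $Y$ ranges over a bounded subset of $\cX$, the solutions $v\in\cC^\beta$ of~\eqref{veq} are bounded in $\cC^{1-\kappa}$.
\end{lemma}

\begin{proof}
By the equation it suffices to bound $v$ in $\cC^\beta$. Put $\lambda=\max(1,\|v\|_{L^\infty})$, and write~\eqref{veq} as $\partial v+\overline{f_n(v)}=\cR$. Each term of $\cR$ is a bounded element of $\cC^{-\kappa}$ times a monomial in $\bar v$ of degree at most $n-1$. By (A),
\[
\|\cR\|_{\cC^{-\kappa}}\le C\lambda^{n-2}(\lambda+\|v\|_{\cC^\beta}).
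\]
Let $b\ge1$. Use $\|\Delta_jv\|_{L^\infty}\le C\lambda$ when $2^j\le b$, and use the equation when $2^j>b$. This gives
\[
\|v\|_{\cC^\beta}\le C\lambda b^\beta+C\lambda^nb^{\beta-1}+Cb^{\beta+\kappa-1}\|\cR\|_{\cC^{-\kappa}} .
\]
Take $b$ to be a large constant times $\lambda^{n-1}$. Since $(n-1)(\beta+\kappa)<1$, the term containing $\|v\|_{\cC^\beta}$ on the right can be absorbed. We obtain
\begin{equation}\label{scaled}
\|v\|_{\cC^\beta}\le C\lambda^{1+(n-1)\beta},\qquad \|\cR\|_{\cC^{-\kappa}}\le C\lambda^{(n-1)(1+\beta)} .
\end{equation}

It remains to bound $\lambda$. Suppose that $\lambda\to\infty$ along a sequence of solutions. Let $x_*$ be a maximum point of $|v|$, and define on $\mathbb R^2$
\[
\tilde v(x)=\lambda^{-1}v(x_*+\lambda^{1-n}x).
\]
By~\eqref{scaled} these functions are uniformly $\beta$-H\"older, and $|\tilde v|\le|\tilde v(0)|=1$. They satisfy
\[
\partial\tilde v+\overline{f_n(\tilde v)}=\lambda^{-n}\cR(x_*+\lambda^{1-n}x).
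\]
Paired with a fixed test function, the right side is at most
\[
C\lambda^{-n+(n-1)\kappa}\|\cR\|_{\cC^{-\kappa}}\le C\lambda^{(n-1)(\beta+\kappa)-1}\longrightarrow0 .
\]
A subsequence therefore converges locally uniformly to a solution of $\partial w+\overline{f_n(w)}=0$ with $|w|\le|w(0)|=1$. By ellipticity $w$ is smooth.

Applying $\bar\partial=\partial_x+i\partial_y$ gives $\Delta w=\overline{f_n'(w)}f_n(w)$. The matrix $f_n'$ is symmetric, so Euler's identity yields
\[
\tfrac12\Delta|w|^2=|\nabla w|^2+n|f_n(w)|^2 .
\]
The right side is positive at $0$, where $|w|$ has a maximum. This is a contradiction.
\end{proof}

\begin{lemma}\label{l:sard}
Almost surely every solution is regular.
\end{lemma}

\begin{proof}
Fix $M$ and condition on $X'=X-X_M$. The solutions are the fields $X'+v$ with $\Psi(v)=X_M$, where $\Psi(v)=v+L^{-1}u(X'+v)$. The map $\Psi$ is smooth on $\cC^\beta$, and its derivative $1+T$ is Fredholm of index zero. Hence
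\[
\mathcal M=\{v:\ \Psi(v)\in E_M,\ \operatorname{ran}(1+T)+E_M=\cC^\beta\}
\]
is a second countable manifold of dimension $\dim E_M$. Its non-regular points are critical points of $\Psi:\mathcal M\to E_M$. By Sard's theorem, $X_M$ is almost surely not a critical value. The event in question is a projection of a Borel set, hence measurable for the completed measure, so Fubini's theorem applies.

At any given solution, the range of $1+T$ is closed and has finite codimension. Since $\bigcup E_M$ is dense, this solution lies in $\mathcal M$ for large $M$. Taking the union of the null events over $M$ proves the lemma.
\end{proof}

By Lemma~\ref{l:apriori} the set of solutions is compact, and regular solutions are isolated. So $\cS$ is almost surely finite.

The space $\cX$ is connected by the paths $(t^{|\alpha|}Y^\alpha)$, $0\le t\le1$. By Lemma~\ref{l:apriori} and (D), the degree of $v\mapsto v+L^{-1}u(Y+v)$ on large balls does not depend on $Y$. We compute it at a generic constant $Y=y_0$.

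The solutions are then smooth. Identity~\eqref{energy}, for the superpotential $W-\bar y_0\cdot\phi$, shows that they are the constants $z$ with $f(z)=\bar y_0$. There are no roots at infinity, so B\'ezout's theorem gives $n^r$ simple roots.

At such a root $a$ is constant and invertible. For $0<t\le1$, identity~\eqref{energy} gives
\[
\|\partial w+t\,\overline{aw}\|_{L^2}^2=\|\partial w\|_{L^2}^2+t^2\|aw\|_{L^2}^2 .
\]
The root is therefore regular, and its index can be computed at small $t$. There $1+T$ is close to the identity on non-constant modes. On constants it is $w\mapsto t\,\overline{aw}$, whose determinant has sign $(-1)^r$. So each root has $\epsilon=1$. This proves Theorem~\ref{t:main}(ii).

\subsection{The change of variables}

For $N\le\infty$ put $\Theta_N(\phi)=\phi+P_NL^{-1}u(\phi)$. For finite $N$, this map equals $L^{-1}F_N$ on $E_N$, and $\Theta_N(\phi)\in E_N$ implies $\phi\in E_N$. The finite-dimensional area formula gives
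\begin{equation}\label{areaN}
\E\big[G(X_N)\,|\rho_N(X_N)|\big]=\E\,g_N(X_N),\qquad g_N(Y)=\sum_{\Theta_N(\phi)=Y}G(\phi).
\end{equation}
We pass to the limit locally, so that the sum has at most one term.

Let $\phi_*$ be regular. Put $Y_*=\Theta(\phi_*)$ and $v_*=-L^{-1}u(\phi_*)$. The norm of $P_N$ on $L^\infty$ is $O(\log^2N)$, and $\beta<1-\kappa$. Hence $P_NL^{-1}\to L^{-1}$ in norm, as operators from $\cC^{-\kappa}$ to $\cC^\beta$.

Apply the implicit function theorem, with parameters $(Y,1/N)$, to
\[
v+P_NL^{-1}u(Y+v)=0 .
\]
It gives neighbourhoods $\mathcal Y$ of $Y_*$ and $\mathcal B$ of $v_*$ with the following property. For $Y\in\mathcal Y$ and large $N\le\infty$ there is exactly one solution $v(Y,N)\in\mathcal B$, and it is continuous in $(Y,1/N)$.

Choose a bounded open neighbourhood $O$ of $\phi_*$ so small that, for $\phi\in O$ and large $N$, $\Theta_N(\phi)$ lies in a fixed closed subset of $\mathcal Y$ and $-P_NL^{-1}u(\phi)\in\mathcal B$. Let $G$ be bounded and continuous, with support in $O$. Then $g_N(Y)=G(Y+v(Y,N))$ on $\mathcal Y$, and $g_N$ vanishes outside that closed subset. So $g_N(Y)$ is bounded and is continuous in $(Y,1/N)$. The right side of~\eqref{areaN} therefore tends to $\E\sum_\cS G$.

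On the left side, the integrand converges in probability to $G|\rho|$. By Lemma~\ref{l:tail}(b), for large $N$ it vanishes unless $\log|\rho_N|\le N^\eta$. By Lemma~\ref{l:tail}(a) it is then bounded in $L^2(\mu)$, so its expectation converges.

The two measures in~\eqref{area} thus agree on $O$. Countably many such sets cover the regular fields. Neither measure charges the remaining fields: $\rho$ vanishes there, and Lemma~\ref{l:sard} applies. This proves (iii).

Finally, apply~\eqref{area} to the positive and negative parts of $G=\epsilon\,H\circ F$, for real $H$. They are integrable by (i) and Cauchy--Schwarz. By (ii),
\[
\int H(F)\,\rho\,d\mu=\E\Big[H(\xi)\sum_{\phi\in\cS}\epsilon(\phi)\Big]=n^r\,\E H(\xi).
\]
Theorem~\ref{t:main} is proved.\qed

\subsection{The three anomalies}

\begin{proof}[Proof of Theorem~\ref{t:anom}(a)]
The law of $F$ follows from~\eqref{area}. Near the generic constant $y_0$ used above there are exactly $n$ solutions, by Lemma~\ref{l:apriori} and the implicit function theorem. By Lemma~\ref{l:free}, $|\cS|=n$ with positive probability.

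It now suffices to find one regular field with $\epsilon=-1$. Then $\rho<0$ on a set of positive measure, so $\E|\cS|=\int|\rho|\,d\mu>n$.

Let $z_0$ be a zero of $W''$, of order $m\ge1$. Take $\phi=z_0+te^{ik\cdot x}$ with $k\ne0$ and small $t>0$. Then $\Pi a=0$, and $a=a_0t^me^{imk\cdot x}+O(t^{m+1})$ with $a_0\ne0$. Put $\Pi'=1-\Pi$. The block of $1+T$ on non-constant modes is close to the identity, and its block on constants vanishes. By~\eqref{Kmom}, the Schur complement on constants is
\[
-\Pi K\Pi'(1+\Pi'K\Pi')^{-1}\Pi'K\Pi=-\frac{|a_0|^2t^{2m}}{\overline{\ell(-mk)}}+O(t^{2m+1}).
\]
The leading term is multiplication by a nonzero complex number, which has positive real determinant. For small $t$ the index is $+1$, so $\epsilon=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:anom}(b)]
The density $\rho_B=d\nu/d\mu$ is positive almost everywhere. It lies in every $L^t(\mu)$, $t<\infty$, by Nelson's estimate~\cite{SimonP}, that is, by the argument of Lemma~\ref{l:tail} without the determinant.

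For $k\ne0$ we have $\hat F(k)=\ell(k)\hat\phi(k)+\overline{\hat f(-k)}$. The measure $\nu$ is invariant under $x\mapsto-x$, and $\ell$ is odd. The mixed term therefore cancels between $k$ and $-k$:
\[
\frac12\int\big(|\hat F(k)|^2+|\hat F(-k)|^2\big)d\nu=|k|^2\int|\hat\phi(k)|^2d\nu+\int|\hat f(k)|^2d\nu .
\]

Two Gaussian integrations by parts in the mode $\hat\phi(k)$ give
\[
\int|\hat\phi(k)|^2d\nu=c(k)+c(k)^2\int\Big(\Big|\int{:}P_\phi{:}\,e^{ik\cdot x}\Big|^2-\int{:}P_{\phi\bar\phi}{:}\Big)d\nu .
\]
The last integral is bounded uniformly in $k$, by~\eqref{conv}, (B) and Cauchy--Schwarz. So the first term on the right of the previous identity is $1+O(|k|^{-2})$.

For the second term, put $m_k=\int|\hat f(k)|^2d\mu$. By~\eqref{conv}, $m_k\asymp|k|^{-2}\log^{n-1}|k|$. Cauchy--Schwarz and (B) give $\int|\hat f(k)|^2d\nu\le Cm_k$.

Conversely, (B) and the Paley--Zygmund inequality show that the event $|\hat f(k)|^2\ge m_k/2$ has $\mu$-measure bounded below, uniformly in $k$. Since $\rho_B>0$, so does its $\nu$-measure. Hence $\int|\hat f(k)|^2d\nu\asymp m_k$. This dominates $O(|k|^{-2})$, because $n\ge2$.
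\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:anom}(c)]
The proof of Lemma~\ref{l:sard} applies unchanged. The derivative $\partial+2g\phi$ is complex-linear, so real eigenvalues have even multiplicity and all indices are $+1$.

We use the classical similarity principle. For $b\in\cC^{-\kappa}$ put $\omega=L^{-1}(b-\Pi b)\in\cC^{1-\kappa}$. On $\cC^{1-\kappa}$,
\[
\partial+b=e^{-\omega}(\partial+\Pi b)\,e^{\omega}.
\]
This operator is invertible onto $\cC^{-\kappa}$ unless $\Pi b\in2\pi(\mathbb Z+i\mathbb Z)$. In that case its kernel is spanned by a function $e^{-\omega+ik\cdot x}$, which has no zeros.

Let $\phi$ be a regular solution. Any other solution is $\phi+w$, with $w\in\cC^{1-\kappa}$ and $\partial w+g(2\phi+w)w=0$. So $w$ has no zeros, and $h=1/w$ solves
\[
(\partial-2g\phi)h=g .
\]
Regularity of $\phi$ means $2g\Pi\phi\notin2\pi(\mathbb Z+i\mathbb Z)$. This linear equation therefore has a unique solution $h_\phi$, which depends continuously on $\phi$. Thus $|\cS|=2$ if $h_\phi$ has no zeros, and $|\cS|=1$ otherwise.

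The map $\Theta$ is open at regular fields, and $\mu$ charges open sets. It suffices to realize each case on an open set of regular fields. For a generic constant $\phi$ we have $h_\phi=-1/(2\phi)$, which has no zeros, and this persists nearby.

For the other case write $z=x+iy$. Choose a smooth $h$ that equals a constant $h_0\ne0$ outside a disc and has exactly two zeros $z_\pm$. Near them, let it be
\[
\tfrac g2(z-z_+)\qquad\text{and}\qquad \tfrac g2(z-z_-)+g\,\overline{(z-z_-)} .
\]
Such an $h$ exists because the local degrees are $+1$ and $-1$. Near both zeros $\partial h=g$, so $\phi=(\partial h-g)/(2gh)$ is smooth.

Let $\psi\ge0$ be a bump function supported outside the disc. Replacing $h$ by $he^{t\psi}$ changes $2g\Pi\phi$ by $(g/h_0)\int(1-e^{-t\psi})$. So we can arrange that $\phi$ is regular, and then $h_\phi=h$. A zero of nonzero degree survives small uniform perturbations. Hence $|\cS|=1$ for the solution sets of all nearby fields.
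\end{proof}

\section{Beyond two spacetime dimensions}\label{s:beyond}

The crossterms were found to obstruct the usual higher-dimensional models in~\cite{PS,CG}, as reviewed in~\cite{Nicolis21}. The proposal of~\cite{source} is to enlarge the set of fields and then check whether the crossterms are total derivatives. This check can be done once for all field contents.

Let $\phi$ take values in $\mathbb R^m$, and consider
\begin{equation}\label{general}
F=\Gamma^\mu\partial_\mu\phi+A(\phi),\qquad (\Gamma^\mu)^T\Gamma^\nu+(\Gamma^\nu)^T\Gamma^\mu=2\delta^{\mu\nu},
\end{equation}
with constant real matrices $\Gamma^\mu$ and any smooth $A:\mathbb R^m\to\mathbb R^m$. The doubled maps are included, since Hermitian Dirac matrices act on real and imaginary parts as real symmetric matrices. The kinetic term in $|F|^2$ is $|\nabla\phi|^2$, up to a total derivative.

\begin{theorem}\label{t:class}
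Let $D\ge2$, and let the components of $\phi$ transform as scalars. The equations of motion of $\int|F|^2$ are rotation covariant if and only if the crossterm is a total derivative. For $D=2$ this holds exactly for the maps~\eqref{map} with $W$ entire, up to orthogonal changes of the components of $\phi$ and $F$. For $D\ge3$ it forces $A$ to be affine, whatever the value of $m$.
\end{theorem}

\begin{proof}
The crossterm is $2A^\mu(\phi)\cdot\partial_\mu\phi$, with $A^\mu=(\Gamma^\mu)^TA$. Its Euler--Lagrange expression is
\[
2\Big(\frac{\partial A^\mu_J}{\partial\phi_I}-\frac{\partial A^\mu_I}{\partial\phi_J}\Big)\partial_\mu\phi_J .
\]
For fixed $I$, $J$ and $\phi$, the bracket is a vector in the index $\mu$, and covariance holds only if this vector is zero. So both conditions say that every $A^\mu$ is a gradient.

Multiplying $F$ by $(\Gamma^1)^T$, we may assume $\Gamma^1=1$. The matrices $J_\mu=\Gamma^\mu$, $\mu\ge2$, are then anticommuting orthogonal complex structures, and $A=\nabla h$. The field $J_\mu\nabla h$ is a gradient exactly when the Hessian of $h$ anticommutes with $J_\mu$.

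For $D=2$ choose complex coordinates in which $J_2=-i$. The condition says that $h$ is pluriharmonic. Thus $h=\mathrm{Re}\,W$ and $A=\overline{W'}$.

For $D\ge3$ let $t$ be the symmetric tensor of third derivatives of $h$. Anticommutation gives $t(J_\mu x,y,z)=t(x,J_\mu y,z)$, so $J_\mu$ can be moved between any two arguments. Hence
\[
t(J_2J_3x,y,z)=t(J_3x,J_2y,z)=t(x,J_2y,J_3z)=t(J_2x,y,J_3z)=t(J_3J_2x,y,z).
\]
Since $J_2J_3=-J_3J_2$ is invertible, $t=0$.
\end{proof}

Doubling makes the map real. For $D\ge3$ it cannot make an interacting crossterm a total derivative.

\section{Conclusions and outlook}\label{s:concl}

For $D\ge2$, the only interacting maps of the form~\eqref{general} with a rotation-invariant scalar action are the holomorphic ones in two dimensions. For these, with a polynomial superpotential whose leading part is nondegenerate, the stochastic approach is exact in the continuum. The functional integral is the average of a finite signed sum over solutions, and the noise fields obey Wick's theorem. For one field, both the determinant and its sign are indispensable, and the map with $s=-1$ is anomalous.

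Several questions remain. We have worked in finite volume, and the infinite-volume limit is not addressed. Superpotentials whose leading part is nondegenerate only in a weighted sense, such as $\phi_1^3+\phi_2^4$, need a different form of Lemma~\ref{l:apriori}. The cutoff densities converge in every $L^t(\mu)$ once the set $\log|\rho_N|>N^\eta$ is discarded. This set has vanishing Gaussian measure, but we have not shown that its contribution to the cutoff integrals vanishes, and the proofs do not need this. We have also not treated Weitsman's conjectures for smoothed noise.

Finally, Theorem~\ref{t:class} leaves room for non-local maps, curved targets and gauge fields. An interacting, rotation-invariant map above two dimensions has to be sought outside the class~\eqref{general}.

\end{document}
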